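\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.11in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{An elementary proof of stably tangential strict hyperbolization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bustamante, Reyes and Riolo that strict hyperbolization can be made stably tangential. The key input is an explicit action of a right-angled Coxeter group, obtained by flipping half-spaces in hyperbolic space. This one action produces both stably parallelizable covers and Charney--Davis covers of standard arithmetic manifolds. It replaces the Deligne--Sullivan theorem, and with it \'etale homotopy theory, as well as Dehn filling and the theorems of Agol and Wise.
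\end{abstract}
\maketitle

\section{Introduction}
Few constructions of closed negatively curved manifolds allow one to prescribe their topology. The most flexible is the \emph{strict hyperbolization} of Charney and Davis \cite{CD}, together with its Riemannian refinement by Ontaneda \cite{O2}. Each cube of a cube complex $\sfC$ is replaced by a copy of a hyperbolic manifold with corners $X$, the \emph{hyperbolizing piece}. The result is a space $\calH_X(\sfC)$ with a \emph{hyperbolization map}
\[
g_\sfC\colon\calH_X(\sfC)\to\sfC .
\]
When $\sfC$ is a smooth manifold, this map respects rational Pontryagin classes. Charney and Davis asked whether it can respect the whole stable tangent bundle \cite[Question~7.4]{CD}, and Bustamante, Reyes and Riolo showed that it can \cite[Theorem~A]{BRR}. The purpose of this paper is to give a simpler proof of their theorem. We write $\varepsilon^k$ for a trivial real bundle of rank $k$. As in \cite{BRR}, hyperbolized manifolds carry the normal smooth structures of \cite{O1}.

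\begin{theoremalpha}[Bustamante--Reyes--Riolo]\label{thm:A}
In every dimension $n>0$ there are hyperbolizing pieces $X$ such that, for every compact smooth $n$-manifold $\sfC$, with or without boundary, that has a foldable smooth cubulation,
\[
T\calH_X(\sfC)\oplus\varepsilon^k\cong g_\sfC^*(T\sfC\oplus\varepsilon^k)\qquad\text{for some }k\ge0.
\]
\end{theoremalpha}

\subsection{Charney--Davis manifolds}
A hyperbolizing piece is obtained by cutting open a \emph{Charney--Davis manifold} (Definition~\ref{def:CD}), and the problem is to find one that is stably parallelizable. We look for it in the commensurability classes used in \cite{CD,BRR}.

Fix a totally real number field $\K\neq\Q$ with ring of integers $\calO$, and a positive $a\in\calO$ that is negative under every other embedding of $\K$. For example, take $\K=\Q(\sqrt2)$ and $a=\sqrt2$. Put
\[
\ip uv=-au_0v_0+u_1v_1+\dots+u_nv_n,\qquad \Hy^n=\{z\in\R^{n+1}:\ip zz=-1,\ z_0>0\}.
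\]
Let $G$ be the group of automorphisms of $L=\calO^{n+1}$ that preserve this form and $\Hy^n$. It contains the symmetry group $B_n$ of the $n$-cube, as the signed permutations of the basis vectors $e_1,\dots,e_n$.

\begin{theoremalpha}\label{thm:B}
For every torsion-free finite index subgroup $\Gamma_0<G$, the manifold $\Hy^n/\Gamma_0$ is finitely covered by a stably parallelizable Charney--Davis manifold.
\end{theoremalpha}

\subsection{Right-angled Coxeter groups}
Theorem~\ref{thm:B} follows quickly from a statement about finite index subgroups of $G$. Let $P_i=e_i^\perp\cap\Hy^n$, and put $P_I=\bigcap_{i\in I}P_i$ for non-empty $I\subset\{1,\dots,n\}$. The hyperplanes $P_1,\dots,P_n$ have exactly one common point, which we call $o$.

\begin{theoremalpha}\label{thm:C}
Let $\Gamma_0<G$ have finite index.
\begin{enumerate}
\item If $A$ is a finite abelian group and $k\geq1$, then every class in $H^k(\Gamma_0;A)$ vanishes on some finite index subgroup.
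\item There is a finite index subgroup $\Gamma'<\Gamma_0$, normalized by $B_n$, with the following property. If $\gamma\in\Gamma'$ and $\gamma P_j$ meets $P_I$, then $\gamma P_j=\gamma'P_j$ for some $\gamma'\in\Gamma'$ that stabilizes $P_i$ for all $i\in I$.
\end{enumerate}
\end{theoremalpha}

Item (1) removes the obstructions to a stable framing, and item (2) gives the Charney--Davis conditions. Both come from the same construction. We cut $\Hy^n$ into small chambers by rational hyperplanes, and label each hyperplane by its normal vector modulo a large integer. The labels generate a right-angled Coxeter group $W$, and a congruence subgroup of $G$ turns out to be a retract of a finite index subgroup of $W$. After that, the only tool we need is that deleting generators defines a retraction of $W$.

\subsection{Related work}
There are two proofs of Theorem~\ref{thm:A} in \cite{BRR}. The first builds Charney--Davis covers by iterated Dehn filling, using Agol's theorem and Wise's malnormal special quotient theorem. The second \cite[Section~3.5]{BRR} is brief, and quotes the congruence construction of \cite[Section~6]{CD}, which uses a result of Millson and Raghunathan. Both obtain the stable framing from the work of Deligne and Sullivan \cite{DS,Su}, which rests on \'etale homotopy theory. The depth of the theorem lies in that step: applied to a cubulated torus, Theorem~\ref{thm:A} already yields stably parallelizable closed hyperbolic manifolds in all dimensions.

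We use none of these results. Besides the general properties of hyperbolization needed in both earlier proofs, we quote only classical facts about arithmetic groups and characteristic classes, stated in Section~\ref{sec:background}. We do not recover the non-arithmetic examples or the general separability theorem of \cite[Theorems~D and~E]{BRR}, which Theorem~\ref{thm:A} does not require.

Several ideas below are borrowed, although we prove everything we need about them. The vertices of Section~\ref{sec:vertices} are those of Sageev's cube complex \cite{Sa}. The passage from a congruence subgroup to an abstract right-angled Coxeter group is due to Bergeron, Haglund and Wise \cite{BHW}, and the flipping action is a form of the canonical completion of Haglund and Wise \cite{HW}. Theorem~\ref{thm:C}~(1) is a known consequence of goodness in the sense of Serre; see \cite{Sc} and \cite[Section~6]{KRS}. The maps $\rho_i$ of Section~\ref{sec:proofC} are versions of Shepherd's imitator homomorphisms, which he also iterates to obtain covers with connected intersections \cite{Sh}. The observation that flatness leaves only torsion obstructions goes back at least to \cite{DS}. Our contribution is to carry out these constructions directly in $\Hy^n$, compatibly with $B_n$, and to show that they suffice for Theorem~\ref{thm:A}.

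\subsection*{Organization of the paper}
Section~\ref{sec:background} collects the background. In Section~\ref{sec:covers} we deduce Theorems~\ref{thm:A} and~\ref{thm:B} from Theorem~\ref{thm:C}, which is proved in Section~\ref{sec:flips}.

\section{Strict hyperbolization and arithmetic groups}\label{sec:background}

\subsection{The hyperbolizing piece}
Let $r_i\in B_n$ be the sign change of the $i$-th coordinate. The following conditions are those of \cite[Theorem~6.1]{CD}.

\begin{definition}\label{def:CD}
A \emph{Charney--Davis manifold} is a closed, connected, orientable hyperbolic $n$-manifold $M$ with an isometric action of $B_n$ and an invariant family $Y_1,\dots,Y_n$ of closed, connected, orientable, embedded, totally geodesic hypersurfaces, such that:
\begin{enumerate}
\item $Y_i$ is a component of the fixed set of $r_i$;
\item the $Y_i$ meet orthogonally, and have exactly one common point $y$; and
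\item $B_n$ fixes $y$ and acts on $T_yM$ by the signed permutation representation.
\end{enumerate}
\end{definition}

Cutting $M$ along the $Y_i$ gives the hyperbolizing piece $X$, which comes with a face-preserving map $g\colon X\to[0,1]^n$ \cite[Corollary~6.2]{CD}. A cubulation of a smooth $n$-manifold $\sfC$ is \emph{smooth} if its cubes are smoothly embedded. It is \emph{foldable} if there is a combinatorial map $f\colon\sfC\to[0,1]^n$ that is injective on every cube. In that case
\[
\calH_X(\sfC)=\{(c,x)\in\sfC\times X: f(c)=g(x)\},
\]
and we denote the projections to $\sfC$ and $X$ by $g_\sfC$ and $f_X$. With its normal smooth structure, $\calH_X(\sfC)$ embeds smoothly in $\sfC\times X$ with trivial normal bundle \cite[Addendum to the Main Theorem]{O1}. Thus, for any piece $X$,
\begin{equation}\label{eq:normal}
T\calH_X(\sfC)\oplus\varepsilon^n\cong g_\sfC^*T\sfC\oplus f_X^*TX .
\end{equation}
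If $\sfC$ has boundary, \eqref{eq:normal} follows by restriction from its double.

\subsection{Arithmetic groups}\label{sec:arith}
The group $G$ acts properly discontinuously and cocompactly on $\Hy^n$ \cite[Section~6.3]{Mo}. For an integer $m\ge3$, the finite index normal subgroup $G(m)=\{\gamma\in G:\gamma\equiv1\bmod m\}$ is torsion-free by Minkowski's lemma. Since $-1\not\equiv1\bmod m$, its elements preserve orientation and never send $e_i$ to $-e_i$.

A hyperplane of $\Hy^n$ has two \emph{normals} $\pm v$, normalized by $\ip vv=1$. Distinct hyperplanes with normals $v,v'$ meet if and only if $|\ip v{v'}|<1$. We then say that they \emph{cross}, and each meets both sides of the other. The distance $\delta$ from a point $z$ to the half-space $\{\ip\cdot v<0\}$ satisfies $\sinh\delta=\max(0,\ip zv)$.

For each integer $d\geq1$, \emph{the hyperplanes with a normal in $d^{-1}L$ form a locally finite family}. Indeed, those that meet a given compact set have bounded normals. The other Galois conjugates of these normals are unit vectors for definite forms, so they are bounded too. Finally, $d^{-1}L$ is discrete in the product of all its embeddings.

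\subsection{Characteristic classes}\label{sec:classes}
We use three classical facts. The real Pontryagin classes of a flat vector bundle vanish \cite[Appendix~C]{MS}. The ring $H^*(B\mathrm{SO}(2n+1);\Q)$ is the polynomial ring on $p_1,\dots,p_n$ \cite[Theorem~15.9]{MS}. Lastly, if a map between simply connected spaces with finitely generated homology groups is an isomorphism on rational cohomology, then its homotopy fiber has finite homotopy groups \cite{Se}.

\section{Stably parallelizable Charney--Davis manifolds}\label{sec:covers}
In this section we assume Theorem~\ref{thm:C}. Let $M=\Hy^n/\Gamma_0$, where $\Gamma_0$ is any finite index subgroup of $G(3)$.

\subsection{Stably parallelizable covers}

\begin{proposition}\label{prop:framing}
Some finite cover of $M$ is stably parallelizable.
\end{proposition}

\begin{proof}
The position vector spans the normal line of the hyperboloid, so $TM\oplus\varepsilon^1$ is the flat bundle $(\Hy^n\times\R^{n+1})/\Gamma_0$. Hence there is an integer $N\geq1$ with $Np_j(M)=0$ for all $j$. Let $F$ be the homotopy fiber of
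\[
(Np_1,\dots,Np_n)\colon B\mathrm{SO}(2n+1)\to\prod_{j=1}^nK(\Z,4j).
\]
It is simply connected, and its homotopy groups are finite by Section~\ref{sec:classes}. The classifying map of $TM\oplus\varepsilon^{n+1}$ lifts to a map $\varphi\colon M\to F$.

Triangulate $M$, and suppose that $\varphi$ has been homotoped to be constant on the $(k-1)$-skeleton. The obstruction to making it constant on the $k$-skeleton is a class in $H^k(M;\pi_kF)=H^k(\Gamma_0;\pi_kF)$, and is natural under coverings. By Theorem~\ref{thm:C}~(1), it vanishes once $M$ is replaced by a finite cover. After doing this for $k=1,\dots,n$, the map $\varphi$ is null-homotopic.
\end{proof}

\subsection{Charney--Davis covers}

\begin{proposition}\label{prop:CD}
Some finite cover of $M$ is a Charney--Davis manifold.
\end{proposition}

\begin{proof}
Take $\Gamma'$ as in Theorem~\ref{thm:C}~(2), so that $B_n$ acts on $M'=\Hy^n/\Gamma'$. Let $Y_i$ and $y$ be the images of $P_i$ and $o$. The translates of $P_i$ under $\Gamma'$ are locally finite, and distinct ones are disjoint by the case $I=\{j\}$ of the theorem. So $Y_i$ is a closed embedded hypersurface. Both $M'$ and $Y_i$ are orientable because $\Gamma'<G(3)$.

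Condition (3) of Definition~\ref{def:CD} is clear. The non-trivial isometry $r_i$ fixes $Y_i$ pointwise, so it is the reflection in $Y_i$ near each point of $Y_i$. This gives (1). It also shows that $Y_i$ is orthogonal to $Y_j$ for $j\neq i$, since $r_i$ preserves $Y_j$ and $Y_j\neq Y_i$.

It remains to show that $\bigcap_{i\in I}Y_i$ is the image of $P_I$; for $I=\{1,\dots,n\}$ this image is $\{y\}$. Suppose that this holds for $I$. A point of $\bigcap_{i\in I}Y_i\cap Y_j$ then lifts to some $z\in P_I\cap\gamma P_j$ with $\gamma\in\Gamma'$. With $\gamma'$ as in the theorem, $\gamma'^{-1}z$ is a lift in $P_I\cap P_j$. The claim follows by induction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}
Intersect the given subgroup with $G(3)$, apply Proposition~\ref{prop:framing}, and apply Proposition~\ref{prop:CD} to the resulting cover. Stable parallelizability passes to covers, so this proves Theorem~\ref{thm:B}. The piece $X$ cut from such a manifold immerses in it with codimension zero, so $TX$ is stably trivial. Theorem~\ref{thm:A} now follows from \eqref{eq:normal}. \qed

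\section{Flipping half-spaces}\label{sec:flips}
In this last section we construct the Coxeter group action and prove Theorem~\ref{thm:C}.

\subsection{Hyperplanes and vertices}\label{sec:vertices}
Hyperplanes with normals in $\K^{n+1}$ are dense among all hyperplanes. Indeed, if $v$ is a real unit vector with $v_1\neq1$, then the reflection along $v-e_1$ takes $e_1$ to $v$, and $v-e_1$ can be approximated in $\K^{n+1}$. So a compact fundamental set for $G$ is covered by the interiors of finitely many simplices of diameter less than $1$ bounded by such hyperplanes.

Let $\calA$ consist of the $G$-translates of these bounding hyperplanes and of $P_1,\dots,P_n$. Their normals lie in $d^{-1}L$ for a single integer $d$, so $\calA$ is locally finite. From now on, ``hyperplane'' means a member of $\calA$. By the choice of the simplices, every geodesic segment of length $1$ meets a hyperplane transversely, and the \emph{chambers}, the components of $\Hy^n\setminus\bigcup\calA$, are bounded.

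\begin{definition}
A \emph{vertex} $x$ is a choice of an open half-space $x(P)$ bounded by $P$, for each $P\in\calA$, such that any two chosen half-spaces meet and all but finitely many contain $o$. A hyperplane $P$ is \emph{adjacent} to $x$ if it meets $x(Q)$ for every $Q\neq P$.
\end{definition}

By local finiteness any other point could replace $o$ here, so $G$ acts on the set $V$ of vertices. If $P$ is adjacent to $x$, we may \emph{flip} $P$, that is, replace $x(P)$ by the opposite half-space. The result is a vertex to which $P$ is again adjacent.

We regard a chamber $c$ as the vertex that chooses the half-spaces containing $c$. We say that $c$ \emph{touches} a set if its closure meets that set. Then
\begin{equation}\label{eq:touch}
\text{if $c$ touches $P$, then $P$ is adjacent to $c$.}
\end{equation}
To see this, take $z\in\bar c\cap P$ and $Q\neq P$. Either $z\in c(Q)$, or $z\in Q$ and $Q$ crosses $P$.

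\begin{lemma}\label{lem:finite}
The set $V$ has finitely many $G$-orbits, and each vertex has finitely many adjacent hyperplanes.
\end{lemma}

\begin{proof}
We first show that every vertex $x$ has a \emph{center}: a point at distance less than $2$ from every $x(Q)$. Write $x(Q)=\{\ip\cdot{v_Q}<0\}$, with $v_Q$ a normal. If $\ip o{v_Q}\leq0$ for all $Q$, then $o$ is a center. Otherwise choose $P$ maximizing $t=\ip o{v_P}>0$, so that no chosen half-space is farther from $o$ than $x(P)$. Consider the point $z=(o-tv_P)/\sqrt{1+t^2}$ of $P$. If $Q$ meets $P$, then
\[
\ip z{v_Q}=\frac{\ip o{v_Q}-t\ip{v_P}{v_Q}}{\sqrt{1+t^2}}\le\frac{2t}{\sqrt{1+t^2}}<\sinh2 .
\]
If $Q$ misses $P$, then $z\in x(Q)$. Otherwise the closure of $x(Q)$ would miss $P$ and meet $x(P)$, so it would lie inside $x(P)$ and be farther from $o$. Thus $z$ is a center.

A center lies in $x(Q)$ whenever it is at distance at least $2$ from $Q$. Hence a vertex with a center in a given closed ball is determined by its values on the finitely many hyperplanes within distance $2$ of that ball. As $G$ is cocompact, the first assertion follows.

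Now let $x'$ be obtained from $x$ by flipping a hyperplane $P$, and let $z,z'$ be centers of $x,x'$. A hyperplane $Q\neq P$ that meets the segment $[z,z']$ is within distance $2$ of $z$ or $z'$, since otherwise both lie in $x(Q)$. By cocompactness, the number of such $Q$ is uniformly bounded. Every unit subsegment meets a hyperplane transversely, so the length of $[z,z']$ is at most a constant $R$. The ball of radius $R+2$ about $z$ then meets both sides of $P$, which leaves finitely many possibilities for $P$.
\end{proof}

\subsection{The Coxeter group}
Let $D\subset\K$ be the set of products $\ip v{v'}$, where $v,v'$ are normals of hyperplanes, possibly equal, that are adjacent to a common vertex. It is finite by Lemma~\ref{lem:finite}. Choose an integer $m\geq3$ such that distinct elements of $D$ are incongruent modulo $\frac md\calO$.

The \emph{label} $\ell(P)$ of a hyperplane is its pair of normals $\pm v$, taken modulo $mL$. The set $S$ of labels is finite and $G$ acts on it. The subgroup $\Gamma=G(md)$ fixes every label. For $s,t\in S$, write $s\sim t$ if $s$ and $t$ are the labels of two hyperplanes that meet. In particular $s\sim s$.

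\begin{lemma}\label{lem:labels}
Let $P\neq Q$ be adjacent to a common vertex. Then $\ell(P)\neq\ell(Q)$. Moreover, if $\ell(P)\sim\ell(Q)$, then $P$ and $Q$ cross.
\end{lemma}

\begin{proof}
Changing $v,v'\in d^{-1}L$ by elements of $mL$ changes $\ip v{v'}$ by an element of $\frac md\calO$. So for two hyperplanes adjacent to a common vertex, $|\ip v{v'}|$ depends only on their labels.

Let $v,v'$ be normals of $P,Q$. If $\ell(P)=\ell(Q)$, comparison with the pair $(P,P)$ gives $|\ip v{v'}|=1$. The Cauchy--Schwarz inequality for a definite Galois conjugate of the form then forces $v'=\pm v$, a contradiction. If $\ell(P)\sim\ell(Q)$, compare instead with two crossing hyperplanes that have these labels; they are adjacent to a common chamber by \eqref{eq:touch}. This gives $|\ip v{v'}|<1$.
\end{proof}

Consider the right-angled Coxeter group
\[
W=\langle\, S\mid s^2=1\text{ for all }s,\quad st=ts\text{ whenever }s\sim t\,\rangle .
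\]
For $T\subset S$, deleting the generators outside $T$ defines a retraction $\kappa_T$ of $W$ onto the subgroup $W_T$ generated by $T$, which is the right-angled Coxeter group on $T$. When $T=\{t:t\sim\ell(P)\}$, we write $\kappa_P$ and $W_P$.

For $x\in V$ and $s\in S$, let $x\cdot s$ be the result of flipping the hyperplane labeled $s$ that is adjacent to $x$. There is at most one such hyperplane by Lemma~\ref{lem:labels}. If there is none, put $x\cdot s=x$.

\begin{lemma}\label{lem:action}
This rule defines a right action of $W$ on $V$ that commutes with $\Gamma$. If $P$ is adjacent to $x$ and $u\in W_P$, then $P$ is adjacent to $x\cdot u$.
\end{lemma}

\begin{proof}
Each generator acts as an involution commuting with $\Gamma$. Let $P$ be adjacent to $x$, and let $t\sim\ell(P)$. If $t$ flips a hyperplane $Q\neq P$ at $x$, then $P$ meets both sides of $Q$ by Lemma~\ref{lem:labels}. So in every case $P$ is adjacent to $x\cdot t$.

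It follows that if $s\sim t$, then $x$ and $x\cdot t$ have the same adjacent hyperplane labeled $s$, or both have none. For distinct $s\sim t$, both $(x\cdot s)\cdot t$ and $(x\cdot t)\cdot s$ therefore arise by flipping the hyperplanes adjacent to $x$ with label $s$ or $t$. Thus the relations of $W$ hold.
\end{proof}

Given chambers $c,c'$, let $w(c,c')\in W$ be the product, in order, of the labels of the hyperplanes crossed by a generic path from $c$ to $c'$. This does not depend on the path. Indeed, a generic homotopy in $\Hy^n$ changes the word in only two ways. At a tangency it inserts or deletes a subword $ss$. At a codimension-two intersection it reverses the order in which the hyperplanes containing that intersection are crossed, and their labels commute. From the definition and \eqref{eq:touch} we get, for $\gamma\in\Gamma$,
\begin{equation}\label{eq:cocycle}
w(c,c')\,w(c',c'')=w(c,c''),\qquad w(\gamma c,\gamma c')=w(c,c'),\qquad c\cdot w(c,c')=c'.
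\end{equation}
A path that stays close enough to a segment in $P$ crosses only hyperplanes that meet $P$. Hence
\begin{equation}\label{eq:along}
\text{if $c$ and $c'$ both touch $P$, then $w(c,c')\in W_P$.}
\end{equation}

We also need the following known property of $W$.

\begin{lemma}\label{lem:kill}
Let $W'$ have finite index in a right-angled Coxeter group $W$ on a finite set $S$. If $A$ is a finite abelian group and $k\geq1$, then every $\alpha\in H^k(W';A)$ vanishes on some finite index subgroup.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The lemma is clear if $k=1$ or if $W$ is finite, so let $k\geq2$ and let $s,t$ be generators that do not commute. Put $T_1=S\setminus\{s\}$, $T_2=S\setminus\{t\}$ and $T_0=T_1\cap T_2$. Then $W=W_{T_1}*_{W_{T_0}}W_{T_2}$. So $W$ has a classifying complex $Z=Z_1\cup Z_2$ with $Z_1\cap Z_2=Z_0$, where $Z_j$ is a classifying complex for $W_{T_j}$. For a connected finite cover $Z'$ of $Z$, let $Z_j'$ denote the preimage of $Z_j$.

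We claim that any class $\beta\in H^*(Z_j';A)$ of positive degree vanishes on $Z_j''$ for some finite cover $Z''\to Z'$. Since $Z_j'$ has finitely many components, induction gives a finite index normal subgroup $U$ of $W_{T_j}$ that lies in the fundamental group of each component and kills $\beta$ there. Let $Z''$ correspond to $\pi_1(Z')\cap\kappa_{T_j}^{-1}(U)$. The group $\kappa_{T_j}^{-1}(U)$ is normal in $W$ and meets $W_{T_j}$ in $U$. So every component of $Z_j''$ has fundamental group inside $U$, which proves the claim.

Now start with the cover $Z'$ corresponding to $W'$. By the claim for $j=1,2$, we may assume that $\alpha$ vanishes on $Z_1'$ and $Z_2'$. Then $\alpha$ is the Mayer--Vietoris coboundary of some $\beta\in H^{k-1}(Z_0';A)$. The claim for $j=0$ gives a finite cover that kills $\beta$, and hence $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}
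Choose a finite index normal subgroup $\Lambda$ of $G$ contained in $\Gamma_0\cap\Gamma$, and a chamber $c_0$ touching $o$. The group $\Lambda$ acts freely on the set of chambers, as it is torsion-free and chambers are bounded. By Lemmas~\ref{lem:finite} and~\ref{lem:action}, $W$ acts on the finite set $\Lambda\backslash V$. Therefore
\[
W'=\{u\in W: c_0\cdot u\in\Lambda c_0\}
\]
is a finite index subgroup of $W$. Define $\omega\colon\Lambda\to W'$ and $\theta\colon W'\to\Lambda$ by
\[
\omega(\gamma)=w(c_0,\gamma c_0),\qquad \theta(u)\,c_0=c_0\cdot u .
\]
The first is a homomorphism by \eqref{eq:cocycle}, and the second because the two actions commute. Moreover $\theta\omega=\mathrm{id}_\Lambda$, again by \eqref{eq:cocycle}.

\begin{proof}[Proof of Theorem~\ref{thm:C}~(1)]
Let $\alpha$ be the restriction of the given class to $\Lambda$. By Lemma~\ref{lem:kill}, $\theta^*\alpha$ vanishes on a finite index subgroup $W''<W'$. Then $\alpha=\omega^*\theta^*\alpha$ vanishes on $\omega^{-1}(W'')$.
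\end{proof}

For item (2), put $\kappa_i=\kappa_{P_i}$ and consider the homomorphism $\rho_i=\theta\kappa_i\omega$. It is defined on the finite index subgroup $\Lambda_i=(\kappa_i\omega)^{-1}(W')$ of $\Lambda$, takes values in $\Lambda$, and is characterized by
\begin{equation}\label{eq:rho}
\rho_i(\gamma)\,c_0=c_0\cdot\kappa_i\omega(\gamma).
\end{equation}

\begin{lemma}\label{lem:rho}
The homomorphisms $\rho_i$ have the following properties.
\begin{enumerate}
\item[(a)] If $\gamma\in\Lambda_i$, then $\rho_i(\gamma)P_i=P_i$.
\item[(b)] If $\gamma\in\Lambda$ and $\gamma P_i=P_i$, then $\gamma\in\Lambda_i$ and $\rho_i(\gamma)=\gamma$.
\item[(c)] If $\gamma\in\Lambda_i$ and $\gamma P_j$ meets $P_i$, then $\rho_i(\gamma)P_j=\gamma P_j$.
\item[(d)] Conjugation by $B_n$ permutes the maps $\rho_i\colon\Lambda_i\to\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $P_j$ is adjacent to $c_0$. So $\rho_i(\gamma)P_j$ is the unique hyperplane labeled $\ell(P_j)$ that is adjacent to the vertex \eqref{eq:rho}.

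(a) By Lemma~\ref{lem:action}, $P_i$ is adjacent to this vertex.

(b) Both $c_0$ and $\gamma c_0$ touch $P_i$, so $\kappa_i\omega(\gamma)=\omega(\gamma)$ by \eqref{eq:along}.

(c) Choose a chamber $c$ touching $P_i\cap\gamma P_j$. By \eqref{eq:along} we have $w(c_0,c)\in W_{P_i}$ and $u=w(c,\gamma c_0)\in W_{\gamma P_j}$. Hence the vertex \eqref{eq:rho} equals $c\cdot\kappa_i(u)$. Since $\kappa_i$ only deletes letters, $\kappa_i(u)\in W_{\gamma P_j}$. By \eqref{eq:touch} and Lemma~\ref{lem:action}, $\gamma P_j$ is adjacent to this vertex.

(d) The group $B_n$ normalizes $\Lambda$, fixes $o$, permutes the $P_i$, and acts compatibly on $V$, $S$ and $W$. It is therefore enough to check that $\rho_i$ is unchanged when $c_0$ is replaced by another chamber $c_1$ touching $o$. By \eqref{eq:along}, $u=w(c_0,c_1)$ lies in $W_{P_i}$, and $w(c_1,\gamma c_1)=u^{-1}\omega(\gamma)u$. Thus, for $\gamma,\lambda\in\Lambda$,
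\[
c_1\cdot\kappa_i\bigl(w(c_1,\gamma c_1)\bigr)=\bigl(c_0\cdot\kappa_i\omega(\gamma)\bigr)\cdot u\qquad\text{and}\qquad\lambda c_1=(\lambda c_0)\cdot u .
\]
So the two chambers give the same domain $\Lambda_i$ and the same map $\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}~(2)]
Each composition $\rho_{i_k}\circ\dots\circ\rho_{i_1}$ is defined on a finite index subgroup of $\Lambda$. Let $\Gamma'$ be the intersection of all these subgroups. Then $\rho_i(\Gamma')\subset\Gamma'$ for every $i$, and $B_n$ normalizes $\Gamma'$ by Lemma~\ref{lem:rho}~(d).

Once $\rho_i$ has been applied to an element, the result stabilizes $P_i$, by (a). This remains true after any further $\rho_l$ is applied, by (c), since $P_i$ meets $P_l$. By (b), every later occurrence of $\rho_i$ can then be deleted from a composition without changing its domain or its values. So only the finitely many compositions with distinct indices matter, and $\Gamma'$ has finite index.

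Finally, suppose that $\gamma\in\Gamma'$ and that $\gamma P_j$ meets $P_I$. Apply the maps $\rho_i$ with $i\in I$ to $\gamma$, one after another, and call the result $\gamma'\in\Gamma'$. We have just seen that $\gamma'$ stabilizes $P_i$ for all $i\in I$, and (c) gives $\gamma'P_j=\gamma P_j$.
\end{proof}

\end{document}
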